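\documentclass{amsart}

\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sym}{Sym}

\newcommand{\boxprod}{\mathbin\square}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sm}{\wedge}

\begin{document}

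\title{Homotopy theories with a cofibrant and fibrant unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A model category computes homotopy classes of maps from its cofibrant
objects to its fibrant objects. In a monoidal model category one would
therefore like the unit to be \emph{bifibrant}, that is, both cofibrant
and fibrant. Chain complexes have this property, but each of the
standard symmetric monoidal categories of spectra gives up half of it.
The sphere is cofibrant and not fibrant in the symmetric spectra of
Hovey, Shipley, and Smith~\cite{hss}. It is fibrant and not cofibrant in
the $S$-modules of~\cite{ekmm}.

This trade-off is attributed in~\cite{hss} to a theorem of
Lewis~\cite{lewis}. If a topological category of spectra satisfied all
of Lewis's axioms, then $QS^0$ would be a commutative topological monoid
under multiplication. Its identity component would then be a product of
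Eilenberg--Mac Lane spaces, which it is not. The argument concerns one
homotopy theory, and it uses the topological enrichment. It does not say
which homotopy theories have a model with a bifibrant unit, or why the
familiar stable examples all come from homological algebra.

In this paper we answer both questions, with no enrichment assumed. Call
an element of an $E_\infty$-monoid \emph{strict} if it is the image of
the generator under an $E_\infty$-map from the natural numbers. Our
first result, Theorem~\ref{thm-classification}, is that \emph{a
presentably symmetric monoidal $\infty$-category has a symmetric
monoidal model with bifibrant unit if and only if every endomorphism of
its unit is strict}.

Strictness involves only multiplication, but in the stable case it
forces the addition to be linear as well. Our second result,
Theorem~\ref{thm-linear}, is that \emph{an $E_\infty$-ring in which
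every prime number is strict receives an $E_2$-ring map from $H\Z$}.
Thus every stable combinatorial symmetric monoidal model category with
bifibrant unit is linear over the derived category of the integers.
Likewise, every commutative symmetric ring spectrum that is an
$\Omega$-spectrum is equivalent, as an associative ring spectrum, to a
differential graded algebra. Among the nonzero Bousfield localizations
of spectra, only rationalization has a model with bifibrant unit.

The proofs rest on earlier work. Lawson~\cite{lawson} used the vanishing
of power operations on strictly commuting elements to show that
commutative $\Gamma$-rings do not model all commutative ring spectra.
Our construction of models starts from the rectification theorem of
Nikolaus and Sagave~\cite{nikolaus-sagave}, whose models need not have
cofibrant or fibrant units. It ends with Muro's method~\cite{muro} for
making a unit cofibrant. We supply the step between them, which keeps
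the unit fibrant. The linearity theorem uses the Hopkins--Mahowald
theorem relative to a spherical polynomial ring, an idea due to
Mao~\cite{mao} and to Krause and Nikolaus~\cite{krause-nikolaus}. To our
knowledge, the classification and its consequence for stable model
categories are new.

These are results about foundations, and they give no new information
about the stable stems. They also leave two questions open. We do not
classify the theories that have a model with cofibrant unit in which
\emph{every} object is fibrant. And although we show that the map from
$H\Z$ cannot always be made $E_4$, we do not know whether it can always
be made $E_3$.

{\em Organization.}
Section~\ref{sec-strict} introduces strict elements, states the
classification, and proves that its condition is necessary.
Section~\ref{sec-model} constructs the models and treats commutative
symmetric ring $\Omega$-spectra. Section~\ref{sec-linear} proves the
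linearity theorem. Section~\ref{sec-additional} examines how far its
hypotheses and conclusion can be changed.

{\em Notation.}
We use~\cite{hovey} for model categories and~\cite{lurie} for symmetric
monoidal $\infty$-categories and $E_n$-rings. Units are denoted $\one$.
The sphere spectrum is $S$, and its $p$-completion is $S_p$.

A symmetric monoidal model category $\cm$ has an underlying symmetric
monoidal $\infty$-category $\cm_\infty$, and we call $\cm$ a
\emph{model} of $\cm_\infty$. The localization functor
$\ell\colon\cm\to\cm_\infty$ is lax symmetric monoidal, and it is
symmetric monoidal on cofibrant
objects~\cite[Appendix~A]{nikolaus-scholze}. For the models below whose
units are not cofibrant, this statement is applied after enlarging the
cofibrations as in Theorem~\ref{thm-muro}.

If $A$ is a commutative algebra in $\cc$, then $\Map(\one,A)$ is an
$E_\infty$-monoid under multiplication. When $\cc$ is presentably
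symmetric monoidal, the functor $A\mapsto\Map(\one,A)$ has a left
adjoint $M\mapsto\one[M]$. We write $S[t]$ for $S[\N]$. When $\cc$ is
stable, $\Map(\one,\one)$ is the multiplicative monoid of an
$E_\infty$-ring $\End(\one)$.

\section{Strict elements}\label{sec-strict}

This section identifies the obstruction to a bifibrant unit. Strict
elements are discussed in Section~\ref{subsec-strict}, and they are
related to model categories in Section~\ref{subsec-obstruction}.

\subsection{Definition and examples}\label{subsec-strict}

\begin{definition}
Let $E$ be an $E_\infty$-monoid in spaces. An element $x\in\pi_0E$ is
\emph{strict} if some $E_\infty$-map $\N\to E$ takes the generator to
$x$. For an $E_\infty$-ring $R$, we apply this definition to the
multiplicative monoid $\Omega^\infty R$. Thus $x\in\pi_0R$ is strict if
some $E_\infty$-ring map $S[t]\to R$ takes $t$ to $x$.
\end{definition}

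\begin{lemma}\label{lem-all-strict}
Every element of $\pi_0E$ is strict if and only if there are a discrete
commutative monoid $M$ and an $E_\infty$-map $M\to E$ that is surjective
on $\pi_0$.
\end{lemma}

\begin{proof}
Every element of a discrete commutative monoid is strict, and
$E_\infty$-maps preserve strictness. Conversely, choose a map $\N\to E$
for each element of $\pi_0E$, and let $M$ be the coproduct of their
sources. Finite coproducts of $E_\infty$-monoids are products, and
filtered colimits are computed on underlying spaces. Hence $M$ is
discrete.
\end{proof}

\begin{example}\label{ex-strict}
The elements $0$ and $1$ are strict in every $E_\infty$-ring. Indeed,
there are two maps of pointed commutative monoids $\N_+\to S^0$, and
their suspension spectra are maps $S[t]\to S$ taking $t$ to $0$ and to
$1$.

Every element of degree zero in a rational $E_\infty$-ring is strict,
because $H\Q[t]$ is the free $E_\infty$-$H\Q$-algebra on $t$.

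The generator $x$ of the free $E_\infty$-$H\F_2$-algebra on a class of
degree zero is not strict. The Dyer--Lashof operation $Q^1x$ is nonzero,
whereas $\pi_1H\F_2[t]=0$.
\end{example}

\subsection{The classification}\label{subsec-obstruction}

\begin{theorem}\label{thm-classification}
For a presentably symmetric monoidal $\infty$-category $\cc$, the
following are equivalent.
\begin{enumerate}
\item $\cc$ has a symmetric monoidal model with bifibrant unit.
\item $\cc$ has a combinatorial symmetric monoidal model with bifibrant
unit.
\item Every element of $\pi_0\Map_{\cc}(\one,\one)$ is strict.
\end{enumerate}
\end{theorem}

Clearly (2) implies (1). Proposition~\ref{prop-necessary} shows that (1)
implies (3), and Proposition~\ref{prop-sufficient} shows that (3)
implies (2).

\begin{lemma}\label{lem-point-set}
Let $\ca$ be an ordinary symmetric monoidal category, let
$F\colon\ca\to\cc$ be lax symmetric monoidal, and let $A$ be a
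commutative monoid in $\ca$. Then $F$ induces an $E_\infty$-map
\[
\ca(\one,A)\to\Map_{\cc}(\one,FA).
\]
In particular, every element in its image is strict.
\end{lemma}

\begin{proof}
A lax symmetric monoidal functor is a map of $\infty$-operads. On
nullary operations it gives a transformation of lax symmetric monoidal
functors $\ca(\one,-)\to\Map_{\cc}(\one,F-)$. Evaluate this at $A$. The
source is then a discrete commutative monoid.
\end{proof}

\begin{proposition}\label{prop-necessary}
If $\cm$ is a symmetric monoidal model category with bifibrant unit,
then every endomorphism of the unit of $\cm_\infty$ is strict.
\end{proposition}

\begin{proof}
The map $\cm(\one,\one)\to\pi_0\Map_{\cm_\infty}(\one,\one)$ is
surjective because $\one$ is bifibrant. Apply Lemma~\ref{lem-point-set}
with $F=\ell$ and $A=\one$.
\end{proof}

\section{Construction of the models}\label{sec-model}

The model we construct is a category of modules over a commutative
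monoid $R$ that is weakly equivalent to the unit. The monoid must be
chosen so that every homotopy class $\one\to R$ is represented by an
actual map. Section~\ref{subsec-positive} provides a setting in which
this can be done, and Section~\ref{subsec-unit} completes the
construction. Section~\ref{subsec-omega} applies the same method to
symmetric spectra.

\subsection{Positive models}\label{subsec-positive}

\begin{definition}\label{def-positive}
A combinatorial symmetric monoidal model category $\cn$ is
\emph{positive} if it has the following properties.
\begin{enumerate}
\item[P1] The monoid axiom of~\cite{schwede-shipley} holds, and
tensoring with a cofibrant object preserves weak equivalences.
\item[P2] The commutative monoids in $\cn$ form a model category with
the underlying weak equivalences and fibrations. The functor $\ell$
identifies its underlying $\infty$-category with $\CAlg(\cn_\infty)$.
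\item[P3] This model category of commutative monoids is left proper.
\end{enumerate}
\end{definition}

The name comes from the positive model structures on symmetric spectra,
such as that of~\cite{shipley-convenient}.

\begin{proposition}\label{prop-positive}
Every presentably symmetric monoidal $\infty$-category has a positive
model.
\end{proposition}

\begin{proof}
Let $\cn$ be the model of Nikolaus and
Sagave~\cite[Theorems 1.1 and 2.5]{nikolaus-sagave}. We use the
following facts from their construction.

Its objects are diagrams of simplicial sets, indexed by finite sets and
injections, lying over a fixed commutative monoid $Z$. The tensor
product is Day convolution. The model structure is a left Bousfield
localization of a level structure, whose weak equivalences are tested,
for each $m\geq1$, in the contravariant model structure on simplicial
sets over $Z(m)$. The generating trivial cofibrations can be taken to
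have cofibrant domains. Property P2 holds.

Finally, $\cn$ is symmetric flat; see the proof of
\cite[Theorem 2.5]{nikolaus-sagave}. The consequence we need is this. If
$y$ is a weak equivalence, $i$ is a generating cofibration, and
$n\geq1$, then
\begin{equation}\label{eq-flat}
y\boxprod(i^{\boxprod n}/\Sigma_n)\text{ is a weak equivalence.}
\end{equation}
Here $\boxprod$ is the pushout product.

We make two observations about monomorphisms. First, the cofibrations of
a contravariant model structure are the monomorphisms. Hence pushouts
along monomorphisms, and transfinite composites of monomorphisms, are
homotopy colimits in the level structure. They remain homotopy colimits
after left Bousfield localization.

Second, $X\otimes i$ is a monomorphism for every object $X$ and every
cofibration $i$. It suffices to check this when $i$ is freely generated
in level $m$ by an inclusion $K\to L$. In level $r$, the map
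$X\otimes i$ is then a coproduct of copies of
$X(r-m)\times K\to X(r-m)\times L$.

The case $n=1$ of~\eqref{eq-flat}, the two observations, and induction
over cells show that tensoring with a cofibrant object preserves weak
equivalences. Let $j$ be a generating trivial cofibration with cofibrant
domain, and let $X'\to X$ be a cofibrant replacement. Then $X\otimes j$
is weakly equivalent to the trivial cofibration $X'\otimes j$. So
$X\otimes j$ is both a weak equivalence and a monomorphism. Such maps
are closed under pushout and transfinite composition by the first
observation. This proves P1.

For P3, let $y\colon A\to A'$ be a weak equivalence of commutative
monoids. Suppose first that $A\to B$ is a pushout of $\sym(i)$, where
$i$ is a generating cofibration and $\sym$ is the free commutative
monoid functor. Put $B'=A'\otimes_AB$, and write $k_n\colon U_n\to V_n$
for $i^{\boxprod n}/\Sigma_n$. The usual filtration by word length
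expresses $B$ as the colimit of
\[
B_0=A,\qquad B_n=B_{n-1}\amalg_{A\otimes U_n}(A\otimes V_n),
\]
and similarly for $B'$. The maps $A\otimes k_n$ and $A'\otimes k_n$ are
monomorphisms, since an equivariant injection of sets induces an
injection on orbits.

Suppose $B_{n-1}\to B'_{n-1}$ is a weak equivalence, and consider
\[
B_n\to B'_{n-1}\amalg_{B_{n-1}}B_n\to B'_n.
\]
The first map is a pushout of a weak equivalence along a monomorphism.
The second is obtained from $y\boxprod k_n$ by pushing out its source
and target along $A'\otimes U_n\to B'_{n-1}$. Both the source and the
target receive monomorphisms from $A'\otimes U_n$. Thus both maps are
weak equivalences, by~\eqref{eq-flat} and the first observation. Passing
to the colimit shows that $B\to B'$ is a weak equivalence. Transfinite
induction and passage to retracts give the result for every cofibration
$A\to B$.
\end{proof}

Property P3 allows us to realize maps out of a commutative monoid that
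is not cofibrant.

\begin{lemma}\label{lem-realize}
Let $A$ be a commutative monoid in a positive model category $\cn$, and
let $f\colon\ell A\to B$ be a map in $\CAlg(\cn_\infty)$. There are a
cofibration of commutative monoids $g\colon A\to R$, with $R$ fibrant,
and an equivalence $\ell R\simeq B$ carrying $\ell g$ to the homotopy
class of $f$.
\end{lemma}

\begin{proof}
Choose a cofibrant replacement $q\colon A^c\to A$. By P2, the composite
$f\circ\ell q$ is represented by a map of commutative monoids
$A^c\to R'$. After factoring this map, we may assume it is a
cofibration. By P3, the map $R'\to A\otimes_{A^c}R'$ is a weak
equivalence. Choose a trivial cofibration $A\otimes_{A^c}R'\to R$ with
$R$ fibrant. The resulting map $A\to R$ has the required properties.
\end{proof}

\subsection{The bifibrant unit}\label{subsec-unit}

We use Muro's theorem together with his description of the fibrant
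objects.

\begin{theorem}[{\cite[Theorems 1 and 3, Remark 4]{muro}}]\label{thm-muro}
Let $\cm$ be a combinatorial symmetric monoidal model category. Suppose
there is a cofibrant replacement $q\colon\widetilde\one\to\one$ such
that $q\otimes X$ is a weak equivalence for every $X$. Then adjoining
$\emptyset\to\one$ to the generating cofibrations gives a combinatorial
symmetric monoidal model structure $\widetilde\cm$ with the same weak
equivalences.

An object $X$ is fibrant in $\widetilde\cm$ if and only if it is fibrant
in $\cm$ and every map $\widetilde\one\to X$ is homotopic in $\cm$ to a
map that factors through $q$.
\end{theorem}

The hypothesis holds in a positive model category. It holds for
cofibrant $X$ by the unit axiom, and then for all $X$ because
$\widetilde\one\otimes-$ preserves weak equivalences.

\begin{proposition}\label{prop-sufficient}
Let $\cc$ be presentably symmetric monoidal, and suppose every
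endomorphism of its unit is strict. Then $\cc$ has a combinatorial
symmetric monoidal model with bifibrant unit.
\end{proposition}

\begin{proof}
Let $\cn$ be a positive model of $\cc$. By Lemma~\ref{lem-all-strict},
choose a discrete commutative monoid $M$ and an $E_\infty$-map
$M\to\Map_{\cc}(\one,\one)$ that is surjective on $\pi_0$. Let
$f\colon\one[M]\to\one$ be its adjoint.

The coproduct $A=\coprod_M\one$ is a commutative monoid in $\cn$.
Lemma~\ref{lem-point-set} gives an $E_\infty$-map
$M\to\Map(\one,\ell A)$, and hence a map of commutative algebras
$\one[M]\to\ell A$. This map is an equivalence, because $A$ is a
coproduct of cofibrant objects of $\widetilde\cn$.

Apply Lemma~\ref{lem-realize} to $f$. We obtain a map of commutative
monoids $A\to R$ with $R$ fibrant and $\ell R\simeq\one$. In particular,
the unit map $\one\to R$ is a weak equivalence. For $m\in M$, the
composite of the $m$th inclusion $\one\to A$ with $A\to R$ represents
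the image of $m$ in $\pi_0\Map_{\cc}(\one,\one)$. Therefore
\begin{equation}\label{eq-onto}
\cn(\one,R)\to\pi_0\Map_{\cc}(\one,\ell R)\text{ is surjective.}
\end{equation}

Let $\cm$ be the category of $R$-modules in $\cn$. By the monoid axiom
and \cite[Theorem 4.1]{schwede-shipley}, it is a symmetric monoidal
model category with the underlying weak equivalences and fibrations. It
is combinatorial. The map $X\to R\otimes X$ is a weak equivalence for
cofibrant $X$ by P1, so $R\otimes-\colon\cn\to\cm$ is a symmetric
monoidal Quillen equivalence.

The map $R\otimes q\colon R\otimes\widetilde\one\to R$ is a cofibrant
replacement of the unit of $\cm$. Its tensor product over $R$ with a
module $X$ is $q\otimes X$, which is a weak equivalence.
Theorem~\ref{thm-muro} therefore gives a model $\widetilde\cm$ of $\cc$
whose unit $R$ is cofibrant.

It remains to show that $R$ is fibrant in $\widetilde\cm$. It is fibrant
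in $\cm$. The homotopy classes of module maps
$R\otimes\widetilde\one\to R$ are the elements of
$\pi_0\Map_{\cc}(\one,\ell R)$, and the module maps $R\to R$ are the
elements of $\cn(\one,R)$. So the remaining condition in
Theorem~\ref{thm-muro} is exactly~\eqref{eq-onto}.
\end{proof}

This completes the proof of Theorem~\ref{thm-classification}.

\subsection{Commutative symmetric ring $\Omega$-spectra}\label{subsec-omega}

In the stable model structure of~\cite{hss}, fibrancy requires level
zero to represent the whole infinite loop space, and not only its
components. The corresponding criterion is stronger.

\begin{proposition}\label{prop-omega}
An $E_\infty$-ring $B$ is represented by a commutative symmetric ring
spectrum that is an $\Omega$-spectrum if and only if $\Omega^\infty B$,
as a commutative algebra in pointed spaces under the smash product, is
represented by a commutative monoid in pointed simplicial sets.
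\end{proposition}

\begin{proof}
If $R$ is a commutative symmetric ring spectrum, then $R_0$ is a pointed
simplicial commutative monoid. The ring map $\Sigma^\infty R_0\to R$ is
adjoint to a multiplicative map $R_0\to\Omega^\infty\ell R$, which is an
equivalence when $R$ is an $\Omega$-spectrum.

Conversely, let $M$ be a pointed simplicial commutative monoid
representing $\Omega^\infty B$. Replacing $M$ by the singular complex of
its realization, we may assume it is a Kan complex. Apply
Lemma~\ref{lem-realize} to $\Sigma^\infty M\to B$ in the positive model
structure of~\cite{shipley-convenient}. A cofibration of commutative
monoids in that structure is an isomorphism in level zero. The resulting
ring spectrum $R$ therefore has $R_0=M$, and it is an $\Omega$-spectrum
in positive levels. The map $R_0\to\Omega R_1\simeq\Omega^\infty B$ is
the given equivalence, so $R$ is an $\Omega$-spectrum.
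\end{proof}

\section{Linearity over the integers}\label{sec-linear}

We now turn to stable homotopy theories. If a prime $p$ is strict in
$R$, then $R$ is an algebra over $S[t]$ in which $t=p$.
Section~\ref{subsec-HM} identifies the universal $E_2$-algebra with this
relation after $p$-completion. Section~\ref{subsec-linear} assembles the
primes and draws the consequences for model categories.

\subsection{The Hopkins--Mahowald theorem}\label{subsec-HM}

Let $A$ be an $E_\infty$-ring, and let $x\in\pi_0A$. Write $A/\!/x$ for
the free $E_2$-$A$-algebra on the pointed module $A\to A/x$. An
$E_2$-$A$-algebra receives a map from $A/\!/x$ if and only if $x$
vanishes in its $\pi_0$. The construction commutes with base change
along maps of $E_\infty$-rings. Up to equivalence, it is unchanged when
$x$ is multiplied by a unit.

\begin{theorem}[Mahowald, Hopkins; see {\cite[Theorem 5.1]{ab}}]\label{thm-HM}
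For every prime $p$, there is an equivalence of $E_2$-rings
$S/\!/p\simeq H\F_p$.
\end{theorem}

The next proposition is a variant of the relative versions of this
theorem in~\cite{mao} and~\cite{krause-nikolaus}. We deduce it directly.
Only the case $n=p$ is needed for Theorem~\ref{thm-linear}.

\begin{proposition}\label{prop-relative}
Let $p$ be a prime, and let $n$ be an integer with
$n^p\not\equiv n\pmod{p^2}$. Then there is a map of $E_2$-rings
$S[t]/\!/(t-n)\to H\Z$ that is an equivalence after $p$-completion.
\end{proposition}

\begin{proof}
Put $B=S[t]/\!/(t-n)$. Make $H\Z$ an $E_\infty$-$S[t]$-algebra by
sending $t$ to $n$. We then have a map of $E_2$-$S[t]$-algebras
$g\colon B\to H\Z$.

Let $\omega\in\Z_p$ be the solution of $\omega^p=\omega$ that is
congruent to $n$ modulo $p$. Then $n^p\equiv\omega\pmod{p^2}$. The
hypothesis therefore says that $n-\omega=up$ for a unit $u\in\Z_p$.

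There is an $E_\infty$-map $S[t]\to S_p$ taking $t$ to $\omega$. For
$\omega=0$, use Example~\ref{ex-strict}. Otherwise, map $S[t]$ to the
group ring over $S_p$ of a cyclic group of order $p-1$. The ring
$\Z_p[t]/(t^{p-1}-1)$ is a product of copies of $\Z_p$. Inverting the
idempotent of the factor $t=\omega$ turns the group ring into $S_p$, as
one sees on homotopy groups.

As an $S[t]$-module, $S_p$ is now the cofiber of $t-\omega$ on $S_p[t]$.
It follows that
\[
H\Z\sm_{S[t]}S_p\simeq(H\Z\sm S_p)/(up)\simeq H\F_p.
\]
Base change and Theorem~\ref{thm-HM} give
\[
B\sm_{S[t]}S_p\simeq S_p/\!/(up)\simeq S_p\sm(S/\!/p)\simeq H\F_p.
\]
The map between these two rings induced by $g$ preserves the unit, so it
is an equivalence.

Let $F$ be the fiber of $g$. We have shown that $t-\omega$ acts
invertibly on $F\sm S_p$. But $F$ is a left $B$-module, and $t=n$ in
$\pi_0B$. Thus $t-\omega$ acts on $\pi_*(F\sm S_p)$ as multiplication by
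$up$. Hence $F/p\simeq(F\sm S_p)/p$ is zero, which says that $g$ is an
equivalence after $p$-completion.
\end{proof}

\begin{corollary}\label{cor-one-prime}
Suppose the integer $n$ is strict in an $E_\infty$-ring $R$, and
$n^p\not\equiv n\pmod{p^2}$. Then there is an $E_2$-ring map
$H\Z\to R^\wedge_p$.
\end{corollary}

\begin{proof}
Choose an $E_\infty$-map $S[t]\to R$ taking $t$ to $n$. This makes $R$
an $S[t]$-algebra in which $t-n$ vanishes, so there is an $E_2$-map
$S[t]/\!/(t-n)\to R$. Complete at $p$ and apply
Proposition~\ref{prop-relative}.
\end{proof}

\subsection{The linearity theorem}\label{subsec-linear}

\begin{theorem}\label{thm-linear}
Let $R$ be an $E_\infty$-ring in which every prime number is strict.
Then there is a map of $E_2$-rings $H\Z\to R$.
\end{theorem}

\begin{proof}
The arithmetic square
\[
\begin{CD}
R @>>> \prod_pR^\wedge_p\\
@VVV @VVV\\
R_{\Q} @>>> \bigl(\prod_pR^\wedge_p\bigr)_{\Q}
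\end{CD}
\]
is a pullback of $E_\infty$-rings, and hence of $E_2$-rings. The unit
$S\to H\Z$ is a rational equivalence, so the space of $E_2$-maps from
$H\Z$ to any rational $E_2$-ring is contractible. Consequently
\[
\Map_{E_2}(H\Z,R)\simeq\prod_p\Map_{E_2}(H\Z,R^\wedge_p).
\]
Since $p^p\not\equiv p\pmod{p^2}$, every factor is nonempty by
Corollary~\ref{cor-one-prime}.
\end{proof}

Recall that associative $H\Z$-algebras and differential graded algebras
have equivalent homotopy theories~\cite{shipley-dga}. Let $D(\Z)$ denote
the derived $\infty$-category of the integers.

\begin{corollary}\label{cor-algebraic}
Let $\cm$ be a stable symmetric monoidal model category with bifibrant
unit.
\begin{enumerate}
\item There is an $E_2$-ring map $H\Z\to\End(\one)$. In particular,
every mapping spectrum of $\cm_\infty$ is a generalized
Eilenberg--Mac Lane spectrum.
\item If $\cm$ is combinatorial, there is a monoidal functor
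$D(\Z)\to\cm_\infty$ that preserves colimits. The endomorphism ring
spectrum of every object is then equivalent to a differential graded
algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $R=\End(\one)$. The map in (1) comes from
Proposition~\ref{prop-necessary} and Theorem~\ref{thm-linear}. Every
mapping spectrum is an $R$-module, and so an $H\Z$-module.

For (2), there is a symmetric monoidal left adjoint
$\Mod_R\to\cm_\infty$, and extension of scalars along an $E_2$-map is a
monoidal left adjoint $D(\Z)\simeq\Mod_{H\Z}\to\Mod_R$; see
\cite[Section 4.8.5]{lurie}. Their composite makes $\cm_\infty$ a
presentable module over $D(\Z)$. The endomorphism objects for this
action are algebras in $D(\Z)$, and their underlying ring spectra are
the endomorphism ring spectra in $\cm_\infty$.
\end{proof}

\begin{corollary}\label{cor-symmetric}
Let $R$ be a commutative symmetric ring spectrum. Suppose every prime
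number in $\pi_0\ell R$ is represented by a vertex of $R_0$, as happens
when $R$ is an $\Omega$-spectrum. Then $R$ is stably equivalent, as an
associative ring spectrum, to an $H\Z$-algebra.
\end{corollary}

\begin{proof}
A vertex of $R_0$ is a map of symmetric spectra $S\to R$, so it
represents a strict element by Lemma~\ref{lem-point-set}.
Theorem~\ref{thm-linear} gives an $E_2$-map $H\Z\to\ell R$, and such a
map makes $\ell R$ an associative $H\Z$-algebra.
\end{proof}

\begin{corollary}\label{cor-local}
Let $E$ be a spectrum. The $\infty$-category of $E$-local spectra has a
symmetric monoidal model with bifibrant unit if and only if $E$ is
rational.
\end{corollary}

\begin{proof}
If $E$ is rational, apply Example~\ref{ex-strict} and
Theorem~\ref{thm-classification}.

Conversely, suppose such a model exists. Then $L_ES$ receives a ring map
from $H\Z$, so $E\simeq E\sm L_ES$ is an $H\Z$-module. Suppose
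$E/p\neq0$ for some prime $p$. Then $E/p$ is a nonzero $H\F_p$-module,
so every $E$-acyclic spectrum is $H\F_p$-acyclic. The spectrum $S_p$ is
$H\F_p$-local, and therefore $E$-local. So $S\to S_p$ factors through
$L_ES$, and hence through $H\Z$. This is impossible, because $S\to S_p$
is nonzero on $\pi_{2p-3}$.
\end{proof}

\begin{remark}
Linearity alone does not guarantee a model with bifibrant unit. Modules
over the last ring in Example~\ref{ex-strict} are linear over $\F_2$,
but they have no such model, by Proposition~\ref{prop-necessary}.
\end{remark}

\section{Additional properties of strict elements}\label{sec-additional}

This section tests the limits of the linearity theorem.
Section~\ref{subsec-E4} shows that the functor in
Corollary~\ref{cor-algebraic} cannot always be made symmetric monoidal.
Section~\ref{subsec-single} determines what follows from the strictness
of $2$ alone. Section~\ref{subsec-monoidal} shows that spectra have no
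model with bifibrant unit even if the symmetry is dropped.

\subsection{Commutativity of the map from $H\Z$}\label{subsec-E4}

\begin{theorem}\label{thm-E4}
There is a stable combinatorial symmetric monoidal model category with
bifibrant unit for which there is no $E_4$-ring map $H\Z\to\End(\one)$.
\end{theorem}

\begin{proof}
Let $R$ be the free $E_\infty$-ring on the pointed spectrum $S\to S/2$.
It is connective, and $\pi_0R=\F_2$. Both elements of $\pi_0R$ are
strict by Example~\ref{ex-strict}. So $\Mod_R$ has a combinatorial model
with bifibrant unit, by Theorem~\ref{thm-classification}.

Write $H_*$ for mod $2$ homology. Since $2$ is null in $H\F_2$, the ring
$H\F_2\sm R$ is the free $E_\infty$-$H\F_2$-algebra on a class $a$ of
degree one. By~\cite[Chapter IX]{bmms}, $H_*R$ is polynomial on $a$ and
the classes $Q^{i_1}\cdots Q^{i_k}a$ with
\[
i_j\leq2i_{j+1}\quad\text{and}\quad i_1-i_2-\dots-i_k>1.
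\]
In particular, $H_3R$ has basis $\{Q^2a,\,a^3\}$, and $Q^5Q^3a\in H_9R$
is indecomposable.

Suppose $g\colon H\Z\to R$ is an $E_4$-map. Its composite with
$R\to H\F_2$ is reduction modulo $2$. On homology, this composite is the
inclusion
\[
H_*H\Z=\F_2[\zeta_1^2,\zeta_2,\zeta_3,\dots]\subset
\F_2[\zeta_1,\zeta_2,\zeta_3,\dots],\qquad|\zeta_i|=2^i-1.
\]
The class $\zeta_2$ is indecomposable on the right, so
$g_*\zeta_2\equiv Q^2a$ modulo decomposables.

An $E_4$-map commutes with $Q^r$ on classes of degree $d$ whenever
$r-d\leq3$. The Cartan formula shows that $Q^6$ preserves decomposables,
and the Adem relations give $Q^6Q^2=Q^5Q^3$. Hence, modulo
decomposables,
\[
g_*(Q^6\zeta_2)=Q^6g_*\zeta_2\equiv Q^6Q^2a=Q^5Q^3a.
\]
But every element of $H_9H\Z$ is decomposable, and $g_*$ is a ring map.
This is a contradiction.
\end{proof}

\subsection{A single strict integer}\label{subsec-single}

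A prime $p$ is a \emph{Wieferich prime} if $2^{p-1}\equiv1\pmod{p^2}$.
The primes $1093$ and $3511$ are examples.

\begin{proposition}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item Whenever $2$ is strict in an $E_\infty$-ring $R$, there is an
$E_2$-ring map $H\Z\to R^\wedge_p$.
\item $p$ is not a Wieferich prime.
\end{enumerate}
\end{proposition}

\begin{proof}
If $p$ is not a Wieferich prime, then $2^p\not\equiv2\pmod{p^2}$, and
Corollary~\ref{cor-one-prime} applies.

Suppose $p$ is a Wieferich prime. Then $p$ is odd, and $2$ is the
product of a $(p-1)$st root of unity and an element of
$1+p^2\Z_p=(1+p\Z_p)^p$. Hence $2=v^p$ for some $v\in\Z_p^\times$.

Let $R=\tau_{\leq2p-3}S_p$. Its only homotopy group in positive degrees
is $\pi_{2p-3}R=\Z/p$, generated by the image of $\alpha_1$. So $R$ is
$p$-complete and receives no ring map from $H\Z$. Its spectrum of units
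lies in a fiber sequence
\[
gl_1R\to H(\Z_p^\times)\xrightarrow{k}\Sigma^{2p-2}H\F_p.
\]
The map $H\Z\to H(\Z_p^\times)$ determined by $2$ is $p$ times the map
determined by $v$. Its composite with $k$ is therefore null, so it lifts
to $gl_1R$. Applying $\Omega^\infty$ to a lift and restricting from $\Z$
to $\N$ shows that $2$ is strict in $R$.
\end{proof}

\subsection{Products without a symmetry}\label{subsec-monoidal}

For a stable monoidal model category that is not assumed symmetric,
$\End(\one)$ is only an $E_2$-ring. Part of the argument of
Section~\ref{sec-linear} still applies.

\begin{proposition}
Let $\cm$ be a stable monoidal model category with bifibrant unit, and
put $R=\End(\one)$. For every $x\in\pi_0R$, the cofiber $R/x$ has the
structure of an $E_1$-ring. In particular, $R$ is not equivalent to $S$,
to $S_{(p)}$, or to $S_p$.
\end{proposition}

\begin{proof}
The monoid $\cm(\one,\one)$ is commutative, by the Eckmann--Hilton
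argument. The localization functor is monoidal on cofibrant objects, so
it induces an $E_2$-map $\cm(\one,\one)\to\Omega^\infty R$. This map is
surjective on $\pi_0$ because $\one$ is bifibrant. Hence there is an
$E_2$-ring map $S[t]\to R$ taking $t$ to $x$, and it makes $R$ an
$E_1$-$S[t]$-algebra.

Base change along the $E_\infty$-map $S[t]\to S$ taking $t$ to $0$ gives
an $E_1$-ring whose underlying spectrum is $R/x$. For the last
statement, take $x=p$ and recall that the Moore spectrum $S/p$ has no
$E_1$-ring structure; see~\cite[Example 3.3]{angeltveit}.
\end{proof}

\end{document}
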